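# Worst-Case Optimal Covering by Homothets in Every Normed Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1984, László Fejes Tóth conjectured that a planar convex body $K$ can be covered by translates of any collection of positive homothetic copies of $K$ whose total area is at least three times that of $K$. This was known for parallelograms, triangles and ellipses. We prove the conjecture for all centrally symmetric bodies, that is, for the disks of every normed plane. The factor $3$ is optimal, and among symmetric bodies it is needed only for parallelograms. For bodies without symmetry the conjecture remains open; there we lower the general bound from $6.5$ to $5.3$. The proof combines worst-case bounds for covering rectangles by Euclidean disks with John's ellipse and an area identity of Nordlander.

## 1 Introduction

How much material guarantees that a convex region can be covered, if the pieces have the shape of the region and an adversary chooses their sizes? Let $K$ be a planar convex body, and let $f(K)$ be the critical factor for the total area of homothetic copies of $K$ above which a covering by translates always exists.

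Three copies that are slightly smaller than a square cannot cover it, because each contains at most one corner. So $f(K)$ can be as large as $3$. L. Fejes Tóth conjectured in 1984 that no shape is worse; see [2, 3].

**Conjecture (Fejes Tóth).** *Every planar convex body $K$ satisfies $f(K)\le 3$.*

The known cases each have a proof tailored to one shape. In this paper we give a single proof for all centrally symmetric shapes, and we identify the extremal ones.

### 1.1 Related Work

Moon and Moser [12] showed in 1967 that $f=3$ for the square, and hence for all parallelograms. Füredi [6] proved $f=2$ for triangles. Dumitrescu and Jiang [3] proved $f<3$ for the Euclidean disk, and hence for ellipses. To our knowledge, the best bound for arbitrary planar bodies is $f(K)\le 6.5$, due to Januszewski [7]. For higher dimensions, see Frankl, Nagy and Naszódi [5] and Livshyts and Tikhomirov [11].

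More is known for equal copies. Levi [10] proved that every planar convex body other than a parallelogram is covered by three smaller copies. Lassak [9] used inscribed parallelograms to show that four copies of ratio $1/\sqrt2$ always suffice.

Our starting point is the work of Fekete, Gupta, Keldenich, Scheffer and Shah [4]. They determined the critical area for covering any rectangle by Euclidean disks, and they obtained better coefficients for disks of bounded size. Their proofs are computer-aided. We use their results as stated in Section 2, and we borrow their placements of one large disk in a corner and of two large disks along a side.

### 1.2 Our Contribution

We prove that $f(K)\le3$ for every centrally symmetric $K$, with equality exactly for parallelograms (Theorem 1). We do not settle the conjecture for non-symmetric bodies, but we prove $f(K)\le 5.3$ for all of them (Theorem 2).

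Theorem 1 does not follow directly from [4]. Even for the Euclidean disk, covering the circumscribed square can require the factor $195/64>3$. For the regular hexagon, the same approach with inscribed disks gives $10/3$.

We show that inscribed disks nevertheless suffice unless two copies are almost as large as $K$. In that case we use the shape of $K$ itself, through a Pythagorean relation that holds in some direction in every normed plane. Beyond the cited results, no computer assistance is needed.

## 2 Preliminaries

A *collection* consists of copies $\lambda_1K,\dots,\lambda_nK$ with $\lambda_1\ge\dots\ge\lambda_n>0$. It *covers* a set if suitable translates of its members do. The *weight* of the $i$th copy is $w_i=\lambda_i^2$, and $W=\sum_i w_i$ is the total weight. Thus $f(K)$ is the infimum of all numbers $c$ such that every collection with $W\ge c$ covers $K$. This quantity is affinely invariant.

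If $K$ is centrally symmetric, we place its center at the origin and write $\|\cdot\|$ for the norm with unit ball $K$. The weight of a Euclidean disk is its squared radius.

**Theorem A** ([4, Theorem 1, Lemmas 3 and 4]). *Let $a\ge b>0$. A finite collection of Euclidean disks of total weight $W$ covers an $a\times b$ rectangle in each of the following cases.*

- **(A1)** $a\ge1.04\,b$ and $W\ge (a^2+2b^2)/4$.
- **(A2)** $W\ge0.381\,(a^2+b^2)$.
- **(A3)** *All radii are at most $0.92\,b$, and* $W\ge0.762\,ab$.
- **(A4)** *All radii are at most $3b/8$, and* $W\ge0.61\,ab$.

These are scaled and slightly weakened forms of the statements in [4]. For (A2), the critical weight in [4] is $(a^2+2b^2)/4\le\frac38(a^2+b^2)$ if $a/b\ge1.0357\ldots$, and it is at most $\frac{195}{256}ab$ otherwise.

We also use John's theorem [8, 1]. If the unit disk is the ellipse of largest area in $K$, then there are unit vectors $u_j\in\partial K$ and numbers $c_j>0$ with $\sum_j c_ju_ju_j^{T}=I$.

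## 3 High-Level Description

Our main result is slightly stronger than the conjectured bound. The extra term identifies the worst case.

**Theorem 1.** *Let $K$ be a centrally symmetric planar convex body.*

1. *Every collection with $W\ge3$ covers $K$. If $\lambda_1<1$ and $n\ge3$, it suffices that*
$$W\ge 3-\frac{1-\lambda_3^2}{100}.\tag{1}$$
2. *If $K$ is a parallelogram, then $f(K)=3$. Otherwise, $f(K)<3$.*

The slack in (1) also handles infinite sequences with $W\ge3$, by passing to a finite subcollection.

**Theorem 2.** *Every planar convex body $K$ satisfies $f(K)\le5.3$.*

### 3.1 Proof Components

The first lemma places every symmetric body between one fixed disk and one fixed rectangle.

**Lemma 3.** *Every centrally symmetric planar convex body has an affine image $K=-K$ that contains the unit disk and lies in*
$$\mathcal R=[-1.155,\,1.155]\times[-1,1].$$
*Moreover, every point $(x,y)\in K$ with $x>1$ satisfies $-0.268\le y\le0.578$.*

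In this position, the copy $\lambda_iK$ contains a disk of radius $\lambda_i$. These disks suffice unless the second copy is very large.

**Lemma 4.** *Let $K$ be centrally symmetric. If $w_1<1$, $w_2\le\frac9{10}$ and $W\ge2.99$, then the collection covers $K$.*

For the remaining case we need an inscribed parallelogram whose sides obey the theorem of Pythagoras. The next lemma is essentially due to Nordlander [14]. We include his area argument to obtain the exact form that we use.

**Lemma 5.** *Let $\lambda,d>0$ with $\lambda^2+d^2=1$. Every normed plane contains vectors $u,v$ with $\|u\|=\lambda$, $\|v\|=d$ and $\|u+v\|=\|u-v\|=1$.*

Two large copies, centered on opposite sides of this parallelogram, leave only two thin pockets uncovered. This gives the last component.

**Lemma 6.** *Let $K$ be centrally symmetric. If $w_1<1$, $w_2\ge\frac9{10}$ and (1) holds, then the collection covers $K$.*

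### 3.2 Proof Overview

**Proof of Theorem 1.** A copy with $\lambda_1\ge1$ covers $K$ alone. If $\lambda_1<1$ and $W\ge2.99$, there are at least three copies. Since (1) implies $W\ge2.99$, Lemmas 4 and 6 prove the first claim.

If $K$ is a parallelogram, three copies of ratio less than $1$ miss a corner, so $f(K)=3$. Otherwise, by Levi's theorem [10], three translates of $\mu K$ cover $K$ for some $\mu<1$. Consider a collection with $\lambda_1<1$ and $W\ge3-(1-\mu^2)/100$. If $\lambda_3\ge\mu$, its three largest copies cover $K$. If $\lambda_3<\mu$, it satisfies (1). Hence $f(K)\le3-(1-\mu^2)/100<3$. ∎

**Routines.** Lemma 4 is proved with three routines. They place zero, one or two of the largest disks explicitly and pass the remaining rectangles to Theorem A. The *cost* of a routine is a total weight that guarantees its success. In every case the cost is a convex function of at most two parameters, so we only need to evaluate it at the vertices of a polygon.

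## 4 Proof Structure

Sections 4.1–4.4 prove Lemmas 3–6. Section 4.5 proves Theorem 2 and is independent of the others.

### 4.1 Proof of Lemma 3

Map the ellipse of largest area in $K$ to the unit disk. Let $\theta_j$ be the polar angles of the contact points $u_j$ in John's theorem. The traceless part of John's identity reads
$$\sum_jc_j(\cos2\theta_j,\sin2\theta_j)=0.$$
By Carathéodory's theorem, three of these vectors, with repetitions allowed, contain the origin in their convex hull. The corresponding three lines through the origin therefore divide a half-turn into three angles of at most $90^\circ$ each. The smallest angle $\beta$ is at most $60^\circ$.

Rotate so that the line not bounding the angle $\beta$ is vertical. After a reflection if necessary, the other two lines have polar angles $\theta_+$ and $-\theta_-$, where $0\le\theta_-\le\theta_+$ and $\theta_++\theta_-=\beta$. Each tangent to the disk at a contact point supports $K$. So every $(x,y)\in K$ satisfies
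$$|y|\le1,\qquad x\cos\theta_++y\sin\theta_+\le1,\qquad x\cos\theta_--y\sin\theta_-\le1 .$$

If $\theta_-=0$, then $x\le1$ and we are done by symmetry. Otherwise, the part of $K$ with $x\ge1$ lies in the triangle with vertices
$$\Big(1,\tan\frac{\theta_+}2\Big),\qquad\Big(1,-\tan\frac{\theta_-}2\Big),\qquad\frac1{\cos(\beta/2)}\Big(\cos\frac{\theta_+-\theta_-}2,\ \sin\frac{\theta_+-\theta_-}2\Big).$$
Since $\beta\le60^\circ$ and $\theta_-\le30^\circ$, all three vertices satisfy $x\le2/\sqrt3<1.155$ and $-\tan15^\circ\le y\le\tan30^\circ$. Central symmetry gives $x\ge-1.155$. ∎

### 4.2 Covering by Inscribed Disks — Proof of Lemma 4

Put $K$ in the position of Lemma 3 and replace each copy by its inscribed disk of radius $\lambda_i$. The rectangle $\mathcal R$ has width $2.31$ and height $2$. We show that some routine has cost less than $2.99$.

**Small disks: $w_1\le5/8$.** All radii are at most $\sqrt{5/8}<\frac38\cdot2.11$. By (A4), the disks cover a $2.31\times2.11$ rectangle containing $\mathcal R$, at cost $0.61\cdot2.31\cdot2.11<2.974$.

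**Using the largest disk: $w_1\ge5/8$ and $w_2\le1/8$.** Let $g=\sqrt{2w_1}\in[1.118,1.415]$. The first disk covers a $g\times g$ square in a corner of $\mathcal R$. What remains is a $(2.31-g)\times2$ rectangle and a $g\times(2-g)$ rectangle.

All other radii are at most $\sqrt{1/8}<\frac38\cdot0.95$. By (A4), weight $1.22\max\{2.31-g,\,0.95\}$ suffices for the first rectangle. We collect disks until this weight is reached, overshooting by at most $1/8$. The remaining disks cover the second rectangle by (A1). The cost is
$$\frac{g^2}2+1.22\max\{2.31-g,\,0.95\}+\frac18+\frac{g^2+2(2-g)^2}4 .$$
This is convex in $g$. It is less than $2.906$ at $g=1.118$ and less than $2.957$ at $g=1.415$.

**Using the two largest disks: $w_1\ge5/8$ and $w_2\ge1/8$.** Put
$$\Delta=w_1-w_2,\qquad h=\sqrt{2(w_1+w_2)-1-\Delta^2}.$$
The radicand is concave in $(w_1,w_2)$. It is positive at all vertices listed below, and hence throughout the present case. We have
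$$4w_1=h^2+(1+\Delta)^2,\qquad4w_2=h^2+(1-\Delta)^2 .$$
So the first two disks are the circumdisks of an $h\times(1+\Delta)$ and an $h\times(1-\Delta)$ rectangle. Stacked, they cover a vertical strip of width $h$ and height $2$. Placing this strip at the right end of $\mathcal R$ leaves a rectangle of height $2$ and width $b=2.31-h$.

If $\Delta\ge1/2$, we can do better. Place the strip on $[1-h,1]\times[-1,1]$, with the first disk on top. A point $(1+\xi,y)$ lies in the first disk if and only if
$$\xi(\xi+h)\le(1-y)(y+\Delta).$$
Here $h^2\le4-\frac94$, so the left side is less than $0.23$ for $0\le\xi\le0.155$. For $-0.268\le y\le0.578$, the right side is at least $(1-y)(y+\frac12)>0.29$. By Lemma 3, the first disk thus covers all points of $K$ with $x>1$. The remaining rectangle then has width only $b=2.155-h$.

We divide the range
$$\tfrac58\le w_1\le1,\qquad\tfrac18\le w_2\le\min\{w_1,\tfrac9{10}\}$$
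into five convex polygons. In each, a weight $c(b)$ suffices for the remaining $b\times2$ rectangle.

| Region | Conditions | $b$ | $c(b)$ |
|---|---|---|---|
| I | $\Delta\ge\frac12,\ w_2\le\frac14$ | $2.155-h$ | $1.22\max\{b,\frac43\}$ |
| II | $\Delta\ge\frac12,\ w_2\ge\frac14$ | $2.155-h$ | $1+b^2/2$ |
| III | $\Delta\le\frac12,\ w_2\le\frac5{16}$ | $2.31-h$ | $1.22\max\{b,\frac32\}$ |
| IV | $\Delta\le\frac12,\ w_2\ge\frac5{16},\ w_1+w_2\le\frac85$ | $2.31-h$ | $1+b^2/2$ |
| V | $w_1+w_2\ge\frac85$ | $2.31-h$ | $\max\{1.524\,b,\ 0.631\,b^2+0.82\}$ |

The function $h$ is concave, so $b$ is convex and positive. The vertex values below show that $b\le1.81$ throughout.

In Regions II and IV, the value of $c(b)$ comes from (A1). In Regions I and III it comes from (A4), after widening the rectangle if necessary. Indeed, the radii there are at most $\frac12=\frac38\cdot\frac43$ and $\sqrt{5/16}<\frac38\cdot\frac32$, respectively.

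In Region V we have $h^2\le2.8$, so $b\ge0.636$. If $\lambda_3\le0.92\,b$, then (A3) shows that $1.524\,b$ suffices. Otherwise, the third disk covers a $b\times g$ piece at one end of the rectangle, where $g=\sqrt{4w_3-b^2}$. From $0.92\,b<\lambda_3\le\sqrt{0.9}$ we get $0.98\le g\le1.79$. We cover the remaining $b\times(2-g)$ piece by (A2). The total weight needed is
$$\frac{b^2+g^2}4+0.381\big(b^2+(2-g)^2\big)\le0.631\,b^2+0.82 .$$
The inequality holds because the convex function $g^2/4+0.381(2-g)^2$ is less than $0.82$ at $g=0.98$ and at $g=1.79$.

Each $c$ is convex and nondecreasing, so the cost $w_1+w_2+c(b)$ is convex on each region. The next table lists all vertices of the five regions, with $h$ rounded down and costs rounded up.

| $(w_1,w_2)$ | $h$ | I | II | III | IV | V |
|---|---|---|---|---|---|---|
| $(5/8,\ 1/8)$ | 0.5 | 2.770 | | 2.959 | | |
| $(1,\ 1/8)$ | 0.6959 | 2.906 | | | | |
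| $(3/4,\ 1/4)$ | 0.8660 | 2.627 | 2.831 | | | |
| $(1,\ 1/4)$ | 0.9682 | 2.877 | 2.955 | | | |
| $(5/8,\ 5/16)$ | 0.8816 | | | 2.768 | 2.958 | |
| $(13/16,\ 5/16)$ | 1 | | | 2.955 | 2.984 | |
| $(1,\ 1/2)$ | 1.3228 | | 2.847 | | 2.988 | |
| $(5/8,\ 5/8)$ | 1.2247 | | | | 2.839 | |
| $(1,\ 3/5)$ | 1.4282 | | | | 2.989 | 2.944 |
| $(4/5,\ 4/5)$ | 1.4832 | | | | 2.942 | 2.861 |
| $(9/10,\ 9/10)$ | 1.6124 | | | | | 2.928 |
| $(1,\ 9/10)$ | 1.6703 | | | | | 2.979 |

All costs are less than $2.99$, which proves Lemma 4. ∎

### 4.3 Proof of Lemma 5

The conclusion is preserved under limits of unit balls. So we may assume that $\partial K$ is smooth and has positive curvature. Let $c(\theta)$ be a regular parametrization that traverses $\partial K$ once counterclockwise.

For each $\theta$, exactly one chord from a point $p$ to $q=p+2d\,c$ has the origin on its left. The points $p,q,c,-p$ occur on $\partial K$ in this counterclockwise order. In particular, the tangents at $p$ and $q$ are not parallel, so $p$ and $q$ depend smoothly on $\theta$.

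By the same ordering, the counterclockwise tangent at $q$ is a positive combination of those at $p$ and $c$. The equation $q'=p'+2d\,c'$ then shows that $p$ and $q$ both move counterclockwise. They stay less than a half-turn behind $c$, so each traverses $\partial K$ once.

Put $u=(p+q)/2$ and $v=(q-p)/2=d\,c$. Then $\|v\|=d$ and $\|u\pm v\|=1$ for every $\theta$. The signed area $A(z)=\frac12\int\det(z,z')\,d\theta$ is a quadratic form on closed curves. Hence
$$A(u)=\frac{A(p)+A(q)}2-A(v)=(1-d^2)\,|K|=\lambda^2|K| ,$$
where $|K|$ is the area of $K$.

Since $K$ lies between its tangents at $p$ and $-p$, we have $\det(p,p')\ge|\det(q,p')|$. Likewise, $\det(q,q')\ge|\det(p,q')|$. Adding these gives $\det(u,u')\ge0$. The direction of $u$ lies between those of $p$ and $q$, so $\hat u=u/\|u\|$ traverses $\partial K$ once and monotonically. Finally,
$$\lambda^2|K|=A(u)=\frac12\int\|u\|^2\det(\hat u,\hat u')\,d\theta .$$
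Thus $\lambda^2$ is a weighted mean of the continuous function $\|u\|^2$, and $\|u\|=\lambda$ for some $\theta$. ∎

### 4.4 Covering With Two Large Copies — Proof of Lemma 6

Let $\lambda=\lambda_2$ and $d=\sqrt{1-\lambda^2}$, so that $0<d^2\le0.1$. Take $u,v$ from Lemma 5. They are linearly independent, and we write $(s,t)$ for the point $su+tv$.

The points $(\pm1/\lambda,0)$ and $(\pm1,\pm1)$ lie on $\partial K$, while $(0,\pm1)$ are interior points. Therefore the chords of $K$ on the lines $t=\pm1$ are exactly the segments $|s|\le1$. We place the two largest copies so that they contain $v+\lambda K$ and $-v+\lambda K$.

**The caps are covered.** Let $z=(s,t)\in K$ with $t\ge1$. The segments from $z$ to $(\pm1/\lambda,0)$ meet the line $t=1$ inside $K$. This gives
$$\frac{|s|}t+\frac{t-1}{\lambda t}\le1 .$$
Since $z-v=\frac{t-1}t\,z+\frac st\,u$, it follows that
$$\|z-v\|\le\frac{t-1}t+\frac{\lambda|s|}t\le\lambda .$$
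So $v+\lambda K$ contains the part of $K$ with $t\ge1$.

**The middle is covered.** Let $\sigma=(\lambda-d)/(1-d)\in(0,1)$. Then
$$\|\pm\sigma u-v\|\le\sigma\|\pm u-v\|+(1-\sigma)\|v\|=\sigma+(1-\sigma)d=\lambda .$$
So $v+\lambda K$ contains $(\pm\sigma,0)$ as well as $(\pm1,1)$. By convexity it contains all points with $|s|\le\sigma$ and $0\le t\le1$. The second copy covers the mirror images of these sets in the origin.

**Two thin pockets remain.** Every uncovered point of $K$ has $|t|<1$ and $|s|>\sigma$. The function $\varphi(t)=\max\{s:(s,t)\in K\}$ is concave on $[-1,1]$, with $\varphi(\pm1)=1$ and $\varphi(0)=1/\lambda$. Hence $\varphi-1\le2(1/\lambda-1)$. The uncovered set therefore lies in $Z\cup(-Z)$, where
$$Z=\{(s,t):\ \sigma\le s\le2/\lambda-1,\ |t|\le1\}.$$

The sides of the parallelogram $Z$ have norms $2d$ and $2e$, where
$$2e=2-\lambda-\lambda\sigma=(1-\lambda)\Big(2+\frac\lambda{1-d}\Big).$$
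The ratio
$$\frac ed=\frac d{1+\sqrt{1-d^2}}\left(1+\frac12\sqrt{\frac{1+d}{1-d}}\right)$$
increases with $d$. At $d^2=0.1$ it is less than $0.275$.

**Covering one pocket.** We now use an inscribed ellipse adapted to $Z$. Choose $\alpha\in(0,\pi/2)$ with $\tan^2\alpha=\sqrt2\,e/d$. By the triangle inequality and Cauchy–Schwarz, $K$ contains the ellipse
$$\Big\{x\cos\alpha\,\frac vd+y\sin\alpha\,\frac u\lambda:\ x^2+y^2\le1\Big\}.$$
In the coordinates $(x,y)$, each copy $\lambda_iK$ contains a disk of radius $\lambda_i$. The pocket $Z$ becomes a rectangle with sides $2d/\cos\alpha$ and $2e/\sin\alpha$. Their squared ratio is $\sqrt2\,d/e>5$, so (A1) applies. It shows that $Z$ is covered by any collection of weight at least
$$\frac{d^2}{\cos^2\alpha}+\frac{2e^2}{\sin^2\alpha}=(d+\sqrt2\,e)^2\le1.93\,d^2=:C .$$
The same holds for $-Z$.

**Covering both pockets.** If $w_3\ge C$, the third copy covers $Z$ alone. By (1), the copies after it have weight
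$$W-w_1-w_2-w_3\ge(1-w_2)+0.99\,(1-w_3)\ge1.99\,d^2\ge C,$$
so they cover $-Z$.

If $w_3<C$, we collect copies from the third onward until their weight reaches $C$. This uses weight less than $2C$. At least $0.99$ is available and $C\le0.193$, so more than $C$ is left for the second pocket. ∎

### 4.5 Covering Without Symmetry — Proof of Theorem 2

Choose two vectors in $K-K$ with the largest determinant and map them to the standard basis. Then $K-K\subseteq[-1,1]^2$, so $K$ lies in a unit square. Moreover, $K$ contains a horizontal unit segment $S_1$ and a vertical unit segment $S_2$.

By convexity, $K$ contains the rectangle $\alpha S_1+(1-\alpha)S_2$ for every $\alpha\in[0,1]$. So $\lambda_iK$ can cover every axis-parallel $a\times b$ rectangle with $a+b\le\lambda_i$. Define
$$\Phi(a)=\max\big\{5.3\,a,\ (a+1)^2+\min\{a,1\}^2\big\}\qquad(a>0).$$
The first term is the maximum exactly for $0.4\le a\le2.5$. Hence $\Phi(a)/a$ is nondecreasing for $a\ge0.4$. Also, $\Phi(a)=a^2\Phi(1/a)$. Since $\Phi(1)=5.3$, Theorem 2 follows from the next lemma.

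**Lemma 7.** *Every collection with $W\ge b^2\Phi(a/b)$ covers an axis-parallel $a\times b$ rectangle.*

The proof refines the recursive splitting used in [4] and in dissections of rectangles with bounded aspect ratio [13].

**Proof.** We use induction on $n$. By scaling and exchanging the axes, assume $a\ge b=1$. If $\lambda_1\ge a+1$, the first copy suffices; this includes the case $n=1$. So assume $\lambda_1<a+1$. Call $p_i=aw_i/W$ the *share* of the $i$th copy. The shares sum to $a$, and $w_i\ge5.3\,p_i$.

**Balanced splitting.** Suppose that some subcollection has total share $a_1\in[0.4,\,a-0.4]$. Cut the rectangle into pieces of widths $a_1$ and $a_2=a-a_1$. The subcollection and its complement have weights $a_jW/a\ge a_j\Phi(a)/a\ge\Phi(a_j)$ for $j=1,2$, so induction applies.

**One large copy.** Suppose that $p_1>a-0.4$. Then
$$w_1>\Big(1-\frac{0.4}a\Big)(a^2+2a+2)\ge(a+0.6)^2 .$$
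The first copy covers a piece of width $\lambda_1-1$. The remaining width is $s=a+1-\lambda_1<0.4$. The remaining weight is at least
$$(a+1)^2+1-\lambda_1^2=1+s(a+1+\lambda_1)\ge1+2s+2s^2=\Phi(s),$$
so induction applies again.

**Three large copies.** In the remaining case, $p_1<0.4$ and no subcollection has share in $[0.4,\,a-0.4]$. The partial sums $p_1,\ p_1+p_2,\dots$ must jump over this interval. The jump needs a share larger than $a-0.8\ge0.2$, and it starts below $0.4$, so it occurs at the second copy. Hence $a-0.8<p_2<0.4$, and $a<1.2$.

The shares other than $p_2$ sum to more than $a-0.4$. So the partial sums of $p_1,p_3,p_4,\dots$ also jump over the interval, and $p_3>a-0.8$. Thus $p_2+p_3>0.4$, which forces $p_2+p_3>a-0.4$. Using $p_3\le p_2\le p_1<0.4$ and the concavity of the square root, we obtain
$$\lambda_1\ge\sqrt{2.65\,(a-0.4)},\qquad\lambda_2+\lambda_3\ge\sqrt{5.3}\,\big(\sqrt{0.4}+\sqrt{a-0.8}\big).$$

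The first copy covers a strip of height $1$ and width $\lambda_1-1$. The next two cover a strip of height $1$ and width $k=(\lambda_2+\lambda_3-1)/2$, by stacking rectangles of heights $\lambda_2-k$ and $\lambda_3-k$. If the latter height is negative, the second copy does this alone.

The resulting lower bound on $(\lambda_1-1)+k-a$ is concave in $a$. It exceeds $0.003$ at $a=1$ and $0.2$ at $a=1.2$. So the three copies cover the rectangle. ∎

## 5 Conclusion

In every normed plane, disks of total area three times that of the unit disk can cover it. The factor can be lowered exactly when the unit disk is not a parallelogram.

Fejes Tóth's conjecture remains open for non-symmetric bodies. The inscribed ellipses of Section 4.2 cannot settle it alone. A triangle with inscribed unit disk has area at least $3\sqrt3$, and $0.61\cdot3\sqrt3>3$. An analogue of (A4) for the inscribed rectangles of Section 4.5, together with a way to avoid waste along slanted boundaries, seems to be the natural next step.

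It would also be interesting to find the smallest value of $f(K)$, both among symmetric bodies and in general, and to decide whether $f(K)\le7$ for all symmetric bodies in three dimensions.
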